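\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\mU}{\mathrm{U}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fro}{\textsc{f}}
\newcommand{\pf}{\noindent\textbf{Proof:}\par}
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{example}[defn]{Example}

\title{\textbf{A scalability barrier for Helmholtz domain decomposition}\\
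  \textbf{with arbitrary coarse spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We consider parallel solvers for a heterogeneous Helmholtz equation with wave number $k$ in dimension $d$, where each processor knows the medium only in a subdomain of size $H$. We prove that any such solver either performs of the order of $1/H$ rounds of communication, like a one-level Schwarz method, or exchanges $k^{d-o(1)}$ bits, which is the size of the whole medium. Transmission conditions, coarse spaces, acceleration and local work are unrestricted. The bound holds for low contrast, weakly absorbing media that are as stable as free space, and both thresholds are sharp. It follows that a two-level method with small subdomains can be robust in $k$ only if its coarse problem has $k^{d-o(1)}$ entries. We also prove that two non-overlapping subdomains exchanging interface traces need at least $k^{1/3-o(1)}$ iterations.
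\end{abstract}

\section*{Introduction}

Since the thesis of Despr\'es \cite{Despres}, Schwarz methods for time-harmonic waves have been improved through ever more elaborate transmission conditions, see \cite{GanderZhang} for a survey. The non-local optimized Schwarz method of Claeys \cite{Claeys21,Claeys23} goes as far as coupling all subdomains at each iteration. It leads to a coercive equation on the skeleton of an arbitrary partition. For a non-trapping problem with wave number $k$, the lower bound on the coercivity constant obtained in \cite{Claeys23} is of order $k^{-2}$, whatever the number of subdomains. For the Laplace equation much more is possible: a coarse space with a few unknowns per subdomain gives a bounded number of iterations \cite{ToselliWidlund}. A long-standing question is whether some impedance, exchange operator or small coarse space can do the same for heterogeneous Helmholtz problems \cite{Bootland,GST}.

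No known method does. With subdomains of size $H$, one-level methods need about $1/H$ iterations \cite{GGGLS,Xie}, and sweeping methods visit $1/H$ layers one after the other \cite{EngquistYing}. Two-level methods with subdomains of wavelength size have been proved robust in $k$, but with coarse spaces of dimension at least $k^{d}$ \cite{Ma,GrahamSpence,GST}, see also the discussion in \cite{Xie}. The experiments of \cite{GST} indicate that this size is necessary for piecewise polynomial coarse spaces.

The available lower bounds do not settle the question. The bound $1/H$ for one-level methods comes from locality, which any global communication removes. The rank estimates of \cite{EngquistZhao} limit low rank compression of the Green function, but not the number of iterations. Other bounds concern a prescribed set of arithmetic operations \cite{Ballard}, algorithms that access a matrix only through products with vectors \cite{DEM}, structured local updates \cite{ArjevaniShamir}, or exact algebraic computation \cite{LuoTsitsiklis}.

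\quad\\
In the present contribution we answer the question in the negative. We consider
\begin{equation}\label{Helmholtz}
  \Delta u+(k^{2}n+2i\gamma k)u=-f\quad\text{in}\;\Omega\subset\RR^{d},
\end{equation}
where $\gamma$ is a constant and the real index $n$ may vary on the scale of the wavelength. Each processor knows $n$ in a region of size $H$, has unlimited computing power, and may broadcast whatever it likes to all the others. If a fixed accuracy is reached after $R$ rounds and $B$ bits in total, we prove in Theorem \ref{MainThm} that
\begin{equation}\label{Dichotomy}
  R>\frac{1}{32H}\qquad\text{or}\qquad B\geq k^{d-o(1)}.
\end{equation}
The first alternative is the cost of a one-level method, and the second is the cost of sending the entire medium to one processor. No algorithm improves on both. In particular a method with $k^{o(1)}$ iterations and subdomains of wavelength size needs a coarse problem with $k^{d-o(1)}$ entries, however its coarse space is chosen (Corollary \ref{CoarseCor}). If each round carries no more data than the traces on the skeleton, the optimal number of rounds is $\min(1/H,kH)$ up to factors $k^{o(1)}$. For two non-overlapping subdomains we prove $R^{2}B\geq k^{d-o(1)}$ when $R\leq k^{1/2}$ (Theorem \ref{TwoThm}), which rules out robustness in $k$ for this partition too.

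The proof has an analytic part and a probabilistic part. We first build media in which successive slabs apply prescribed unitary matrices to the amplitudes of guided waves. The layout is that of the interferometers of \cite{Reck}, and the waves are obtained by an adiabatic expansion in the spirit of \cite{Nenciu}. We then show that a product of random unitary matrices held by different processors cannot be applied to a vector much faster than one factor per round, unless the matrices themselves are transmitted. This is a linear analogue of pointer chasing \cite{NisanWigderson}. The difficulty is that a superposition of waves can be partly predicted, so that a small fraction of the energy may skip many slabs at once. We control this by a martingale argument, after revealing a few additional matrix coefficients. Revealing directions of large variance is an idea from \cite{RaghavendraTan,Eldan}, used for communication protocols in \cite{GSTW}.

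The results are worst case statements, and say nothing about a medium that can be described with few parameters. They count communication and not arithmetic. For two subdomains we leave a gap between the lower bound $k^{1/3}$ and the upper bound $k^{1/2}$.

\quad\\
The article is organized as follows. After fixing notation, we define the class of methods under study. Next we construct the waveguide circuits. The two following sections contain the probabilistic estimates and do not involve the wave equation. We then derive the lower bounds and their consequences, and finally discuss sharpness.

\section{General notation conventions}

The Euclidean norm of $\CC^{m}$ is denoted $\vert\cdot\vert$, and $\Vert\cdot\Vert$ refers to $\mathrm{L}^{2}$ norms. For matrices, $A^{*}$ is the conjugate transpose, $\Vert A\Vert_{\fro}$ is the Frobenius norm, and $\preceq$ is the order of Hermitian matrices. A contraction is a matrix of operator norm at most $1$, and $\mU(m)$ is the unitary group. The sum of the positive eigenvalues of a Hermitian matrix is
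\begin{equation}\label{TracePlus}
  \tr_{+}(A)=\max\{\tr(SA),\;0\preceq S\preceq\Id\}.
\end{equation}

Mutual information, with natural logarithms, is denoted $\cI(X;Z)$. It is the average relative entropy of the conditional law of $X$ given $Z$ with respect to the law of $X$. Besides the chain rule, we use three standard facts, see e.g. \cite{CoverThomas}. If $X_1,X_2,\dots$ are independent and $Z$ takes at most $2^{B}$ values, then
\begin{equation}\label{Superadditivity}
  \textstyle\sum_{i}\cI(X_i;Z)\leq\cI(X_1,X_2,\dots;Z)\leq B.
\end{equation}
The relative entropy of $\mu$ with respect to $\mu_0$ is at least $\int F\,d\mu-\log\int e^{F}d\mu_0$ for every bounded $F$. Finally, a random word taken from a prefix-free set over an alphabet of at most $e^{\nu}$ letters has entropy at most $\nu$ times its expected length.

\section{Parallel methods}\label{SecMethods}

Let $d\geq2$ and write $\bx=(z,\bx')$ with $\bx'=(x_2,\dots,x_d)$. The domain $\Omega$ is either the torus $\RR^{d}/\ZZ^{d}$, or a bounded Lipschitz domain containing $(0,1)^{d}$. In the second case we impose homogeneous Dirichlet, Neumann or Robin ($\partial_{\boldsymbol{n}}u=iku$) conditions, or a mixture of these. We fix $\gamma>0$ and an integer $q\geq2$, and call the data $(n,f)$ admissible if they satisfy the following.
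\begin{equation}\label{Admissible}\tag{A}
  \boxed{\begin{array}{c}
    \textbf{Assumptions:}\\[4pt]
    n\;\text{is real and, for all}\;\vert\alpha\vert\leq q,\\[2pt]
    \sup_{\Omega}\vert\partial^{\alpha}(n-1)\vert\leq k^{\vert\alpha\vert}/2,\qquad
    \Vert\partial^{\alpha}f\Vert\leq(2k)^{\vert\alpha\vert}\Vert f\Vert.
  \end{array}}
\end{equation}
Testing \eqref{Helmholtz} with $\overline{u}$ and taking the imaginary part shows that, for any bounded real $n$ and any $f\in\mathrm{L}^{2}(\Omega)$, the problem is uniquely solvable with
\begin{equation}\label{Stability}
  \Vert u\Vert\leq\Vert f\Vert/(2\gamma k).
\end{equation}
This is the order of the non-trapping estimate. The absorption only reduces a wave by a fixed factor across $\Omega$. Our lower bounds apply a fortiori to methods designed for any larger class of media, for example all passive media with a solution operator of norm $\mathcal{O}(1/k)$.

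\begin{defn}\label{DefMethod}\quad\\
  A parallel method consists of finitely many processors. Processor $p$ knows $k$, $f$ and the restriction of $n$ to a set $\omega_p\subset\Omega$, called its view. In each of $R\geq1$ rounds, all processors simultaneously write a word on a common board. Each word is a measurable function of the data of its author and of the words of the previous rounds. At the end, processor $p$ uses its data and the board to produce a function $\tilde u$ on a set $\Omega_p\subset\omega_p$, where the $\Omega_p$ form a partition of $\Omega$. A common random seed is allowed. We say that the method
  \begin{itemize}
  \item[i)] uses $B$ bits if, for each $f$ and each seed, the final board takes at most $2^{B}$ values,
  \item[ii)] has accuracy $\varepsilon$ if $\EE\Vert\tilde u-u\Vert^{2}\leq(\varepsilon\Vert f\Vert/k)^{2}$ for all admissible data,
  \item[iii)] has granularity $H$ if on each view $z$ ranges in an interval of length at most $H$.
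  \end{itemize}
\end{defn}

\noindent
Condition \textit{i)} holds if the words are self-delimiting with total length at most $B$. Views may overlap, and may be whole slabs of thickness $H$.

\begin{example}[\textbf{Optimized Schwarz methods}]\label{ExOSM}
  The skeleton equation of \cite{Claeys23} reads $(\Id+\Pi\mathrm{S})\boldsymbol{q}=\boldsymbol{f}$, where $\mathrm{S}$ is made of local solves and the exchange operator $\Pi$ does not depend on $n$. In one round each subdomain applies its block of $\mathrm{S}$ and writes the resulting trace. Everybody can then apply $\Pi$ and perform a GMRes step. With $k^{d-1+o(1)}$ unknowns per unit area and $k^{o(1)}$ bits per number, a round uses $k^{d-1+o(1)}/H$ bits on a regular partition of size $H$. In methods with a setup phase, such as the assembly of a coarse matrix, that phase is counted like any other communication.
\end{example}

\section{Waveguide circuits}\label{SecCircuits}

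Fix $\theta\in(0,1/8)$ and introduce the parameters and scaled variables
\begin{equation*}
  \Lambda:=k^{\theta},\qquad\tau:=\Lambda^{-2},\qquad s:=k\tau^{3}z,\qquad
  y:=k\tau\big(\bx'-(\tfrac12,\dots,\tfrac12)\big)\in\RR^{d-1}.
\end{equation*}
For an index of the form $n=1-\tau^{2}W(s,y)$ we have
\begin{equation}\label{Conjugation}
  \begin{aligned}
    &(\Delta+k^{2}n)(e^{ikz}\psi)=k^{2}\tau^{2}e^{ikz}\cL\psi\\
    &\text{where}\quad\cL:=2i\tau\partial_s+\tau^{4}\partial_s^{2}+\Delta_y-W.
  \end{aligned}
\end{equation}
A quantity is called negligible if it is $\mathcal{O}(\Lambda^{-N})$ for every $N$.

Let $\chi$ be smooth and even, with $\chi(t)=\vert t\vert$ for $\vert t\vert\geq1$ and $0\leq\chi\leq1$ on $[-1,1]$. For $a\geq0$ consider the double well $V_a(t):=(\chi(t)-a)^{2}-1$. Let $w$ be the $2\Lambda$-periodic function that equals $V_\Lambda$ on $[-\Lambda,\Lambda]$. It is smooth, and $w(t)=V_\Lambda(t)$ for $\vert t\vert\leq2\Lambda-1$. The background potential is
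\begin{equation*}
  W_0(y):=w(y_1)+\dots+w(y_{d-1}).
\end{equation*}
The cubes of the lattice $2\Lambda\ZZ^{d-1}$ that lie in the region $\bx'\in[1/4,3/4]^{d-1}$ are called guides. In each direction their number is
\begin{equation}\label{NumberGuides}
  M:=2\lfloor k/(8\Lambda^{3})\rfloor\geq k/(5\Lambda^{3})\qquad\text{for large}\;k.
\end{equation}
In a guide $c$ with centre $y_c$ we have $W_0=\vert y-y_c\vert^{2}-(d-1)$ at distance at least $1$ from the boundary. Let $g_c$ be the Gaussian $\exp(-\vert y-y_c\vert^{2}/2)$, smoothly cut off at distance between $2$ and $3$ from the boundary of $c$, and normalized in $\mathrm{L}^{2}$. The $g_c$ are orthonormal and $(\Delta_y-W_0)g_c$ is negligible.

A slice is an interval of length $\Lambda$ in the variable $s$, hence of length $\Lambda^{7}/k$ in the variable $z$. We now modify $W_0$ within a slice, say $0\leq s\leq\Lambda$. Fix $b\in\mathcal{C}_c^{\infty}(0,1)$ with $0\leq b\leq1$ and $b=1$ on $[1/3,2/3]$. There are two kinds of gates, each depending on a parameter $\mu\in[0,1]$.
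\begin{itemize}
\item A phase shifter acts on one guide, and adds $\zeta(y)\,\mu\,b(s/\Lambda)$ to $W_0$.
\item A coupler acts on two guides that are adjacent in the direction $y_1$. It adds $\zeta(y)(V_{a(s)}(t)-V_\Lambda(t))$ to $W_0$, where $a(s):=\Lambda(1-\mu\,b(s/\Lambda))$ and $t$ is the coordinate $y_1$ measured from the common face.
\end{itemize}
Here $\zeta$ is a cut-off supported in the guide, or in the pair of guides. It vanishes within distance $1$ of the boundary of this region, equals $1$ beyond distance $2$, and has derivatives bounded independently of $\Lambda$.

Given $N$, we say that a gate realizes a unitary matrix $T$, of size $1$ or $2$, if for every vector $\xi$ there is a smooth function $\psi$ on the slice with the following properties. It is supported in the guides of the gate, it equals $\sum_c\xi_cg_c$ near $s=0$ and $\sum_c(T\xi)_cg_c$ near $s=\Lambda$, and for every $s$
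\begin{equation}\label{GateEstimate}
  \Vert\psi(s)\Vert+\tau\Vert\partial_s\psi(s)\Vert\leq C_N\vert\xi\vert,\qquad
  \Vert\cL\psi(s)\Vert\leq C_N\Lambda^{-N}\vert\xi\vert.
\end{equation}

\begin{lem}\label{GateLemma}\quad\\
  Let $N$ be given and $k$ be large enough. Every complex number of modulus $1$ is realized by a phase shifter. For every $\varphi\in\RR$ there is $\vartheta\in\RR$ such that a coupler realizes
  \begin{equation}\label{CouplerMatrix}
    e^{i\vartheta}\begin{pmatrix}\cos\varphi&i\sin\varphi\\ i\sin\varphi&\cos\varphi\end{pmatrix}.
  \end{equation}
\end{lem}
\pf

Where $\zeta=1$, the potential is a sum of one-dimensional potentials, and the variables $y_2,\dots,y_{d-1}$ are taken care of exactly by Gaussians. So we first replace $-\Delta_y+W$ by an operator $h(s)=-\partial_t^{2}+V(s,t)$ on $\RR$, in one of three cases: $V=t^{2}-1+\mu b(s/\Lambda)$ on even functions, for which we set $a=0$, and $V=V_{a(s)}$ on even or on odd functions. Let $E(s)$ be the lowest eigenvalue, and $\phi_0(s)$ the normalized eigenfunction that is positive for $t>0$. All bounds below are uniform in $s$, $\mu$ and $\Lambda$.

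\medskip\noindent\textit{Step 1: transverse estimates.}
In each parity class the eigenvalues of $-\partial_t^{2}+V_a$ are simple and continuous in $a$. As $a\to\infty$ the first two tend to $0$ and $2$. This follows from the min-max principle on $t>0$ and a partition of unity at distance $a/2$ from the well, in which the potential is $(t-a)^{2}-1$. Hence $E$ is bounded and is separated from the rest of the spectrum by a uniform gap. For $a=\Lambda$ the cut-off Gaussians centred at $\pm\Lambda$ solve the equation with $E=0$ up to negligible terms. By the gap, $E$ is then negligible, and $\phi_0$ is their normalized sum or difference up to a negligible term.

Set $\varrho:=(1+(\vert t\vert-a)^{2})^{1/2}$. We have $V\geq\varrho^{2}/2-3$, and $\vert\partial_s^{j}V\vert\leq C_j\varrho$ for $j\geq1$ because the derivatives of $a(s)$ are bounded. If $(h-E)\phi=F$, testing with $\min(\varrho,\varrho_0)^{2p}\,\overline{\phi}$ and letting $\varrho_0\to\infty$ gives
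\begin{equation}\label{Weighted}
  \Vert\varrho^{p}\phi\Vert+\Vert\varrho^{p}\partial_t\phi\Vert\leq C_p(\Vert\varrho^{p}F\Vert+\Vert\phi\Vert).
\end{equation}
Call $\phi$ tame if $\Vert\varrho^{p}\partial_s^{j}\phi\Vert$ is bounded for all $p$ and $j$. Differentiate the relations $(h-E)\phi_0=0$ and $\Vert\phi_0\Vert=1$ with respect to $s$. By induction on the order, the gap and \eqref{Weighted} show that the derivatives of $E$ are bounded and that $\phi_0$ and $\partial_t\phi_0$ are tame. The same induction applies to the solution $\phi\perp\phi_0$ of $(h-E)\phi=F$. If $F\perp\phi_0$ is tame, then so are $\phi$ and $\partial_t\phi$.

\medskip\noindent\textit{Step 2: expansion.}
For $\psi=\exp(i\tau^{-1}\int_0^{s}\omega)\,\phi$, the equation $\cL\psi=0$ becomes
\begin{equation*}
  (h+2\omega)\phi=2i\tau\partial_s\phi+\tau^{2}(i\omega+\tau\partial_s)^{2}\phi.
\end{equation*}
Insert $\omega=\sum_{j\leq J}\tau^{j}\omega_j(s)$ and $\phi=\sum_{j\leq J}\tau^{j}\phi_j$, with $\omega_0=-E/2$ and $\phi_j\perp\phi_0$ for $j\geq1$. The terms of order $j\geq1$ give $(h-E)\phi_j+2\omega_j\phi_0=F_j$, where $F_j$ is a polynomial expression in the previous terms and their $s$-derivatives. We take $2\omega_j=\int F_j\phi_0\,dt$ and solve for $\phi_j$. By Step 1, all $\phi_j$ and $\partial_t\phi_j$ are tame and all $\omega_j$ have bounded derivatives. Since $F_1=2i\partial_s\phi_0$ is orthogonal to $\phi_0$, we have $\omega_1=0$, so that for $0\leq s\leq\Lambda$
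\begin{equation}\label{Phase}
  \frac1\tau\int_0^{s}\omega=-\frac{1}{2\tau}\int_0^{s}E+\mathcal{O}(\tau\Lambda),\qquad\tau\Lambda=\Lambda^{-1}.
\end{equation}
The exponential factor is therefore bounded, the first estimate of \eqref{GateEstimate} holds, and $\Vert\cL\psi(s)\Vert=\mathcal{O}(\tau^{J+1})$.

Near both ends of the slice $h$ does not depend on $s$. By induction, $\phi_j=0$ there for $j\geq1$, and each $\omega_j$ is a polynomial in $E$ without constant term, hence negligible. Up to negligible terms we thus have $\partial_s\psi=0$ near both ends, $\psi=\phi_0$ near $s=0$, and $\psi=\lambda\phi_0$ near $s=\Lambda$, where $\lambda:=\exp(i\tau^{-1}\int_0^{\Lambda}\omega)$. The flux identity
\begin{equation*}
  \tau\frac{d}{ds}\Big(\Vert\psi\Vert^{2}+\tau^{3}\,\Im m\int\overline{\psi}\,\partial_s\psi\,dt\Big)=\Im m\int\overline{\psi}\,\cL\psi\,dt
\end{equation*}
then yields $\vert\lambda\vert=1+\mathcal{O}(\Lambda\tau^{J})$. Hence $\lambda=e^{i\vartheta(\mu)}+\mathcal{O}(\Lambda\tau^{J})$, where $\vartheta(\mu):=\tau^{-1}\Re e\int_0^{\Lambda}\omega$ is continuous in $\mu$.

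\medskip\noindent\textit{Step 3: localization.}
Take $J=N+1$. Multiply $\psi$ by the Gaussians in the other variables, and cut it off at distance between $2$ and $3$ from the boundary of the gate. By tameness this adds a negligible residual, and on the support the model potential coincides with $W$. Next use cut-offs in $s$ to replace the function, near the two ends, by the exact combination of the $g_c$ that it approximates. This adds a residual $\mathcal{O}(\Lambda^{-N})$. So a phase shifter realizes $e^{i\vartheta(\mu)}$. A coupler realizes the matrix with eigenvectors $(1,\pm1)$ and eigenvalues $e^{i\vartheta_\pm(\mu)}$, where $\pm$ refers to the parity. This is \eqref{CouplerMatrix} with $2\varphi=\vartheta_+-\vartheta_-$.

\medskip\noindent\textit{Step 4: range of the phases.}
For a phase shifter $E=\mu b(s/\Lambda)$, so by \eqref{Phase} we have $\vartheta(0)=o(1)$ and $\vartheta(1)\to-\infty$ as $k\to\infty$. For a coupler, $E_-> E_+$ for every $a$, because the ground state on $\RR$ is simple and even. For $\mu=0$ both are negligible, while for $\mu=1$ we have $a=0$ on a third of the slice. Hence $\vartheta_+-\vartheta_-$ is $o(1)$ at $\mu=0$ and at least $c\Lambda^{3}$ at $\mu=1$. The intermediate value theorem concludes the proof.
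\epf

Every matrix of $\mU(2)$ is a matrix \eqref{CouplerMatrix} multiplied on both sides by diagonal unitary matrices, so it can be realized with three slices. Now let $T\in\mU(m)$ with $m\geq2$. Eliminate its subdiagonal entries by rotations of adjacent rows, treating the entry $(i,j)$ at step $m-i+2j-1$. This writes $T$ as the product of a diagonal matrix and of $2m-3$ layers, each made of $2\times2$ unitary matrices acting on disjoint pairs of adjacent coordinates, cf.\ \cite{Reck}. Thus $T$ is realized on $m$ consecutive guides by at most $6m$ slices. We call this arrangement a block. Its parameters can be chosen as Borel functions of $T$.

We fix $N\geq2/\theta$. A circuit is a medium $n=1-\tau^{2}\zeta_0W$, where $W$ is obtained from $W_0$ by placing blocks at disjoint locations within $1/8\leq z\leq1/2$. Here $\zeta_0\in\mathcal{C}_c^{\infty}((0,1)^{d})$ is fixed and equals $1$ on $[1/16,15/16]^{d}$. Composing the gates in the order of increasing $z$ gives a unitary matrix, indexed by all the guides, which we call the transfer matrix. The next result shows that it can be read off an approximate solution. We use the orthogonal functions
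\begin{equation*}
  G_c(\bx):=1_{[5/8,3/4]}(z)\,e^{(ik-\gamma)z}(k\tau)^{(d-1)/2}g_c(y).
\end{equation*}

\begin{prop}\label{Readout}\quad\\
  There is $\gamma_0$, and for each $\gamma\geq\gamma_0$ there is $\varepsilon>0$, such that the following holds for all $q,\theta$ and all large enough $k$. For each unit vector $X$ indexed by the guides there is a source $f$ such that $(n,f)$ is admissible for every circuit $n$. If $T$ is the transfer matrix of $n$, and if a random function $\tilde u$ satisfies $\EE\Vert\tilde u-u\Vert^{2}\leq(\varepsilon\Vert f\Vert/k)^{2}$, then
  \begin{equation*}
    \EE\vert\hat X-TX\vert^{2}\leq1/4\qquad\text{where}\quad\hat X_c:=\Vert G_c\Vert^{-2}\int_{\Omega}\tilde u\,\overline{G}_c\,d\bx.
  \end{equation*}
\end{prop}
\pf

Start from $\psi=\sum_cX_cg_c$, continue it through each gate by Lemma \ref{GateLemma}, and keep it independent of $s$ in the guides where there is no gate. At a given $s$ the pieces have disjoint supports, and the vector of amplitudes keeps norm $1$. So \eqref{GateEstimate} holds globally with $\vert\xi\vert=1$, regardless of the number of gates. Set $v:=(k\tau)^{(d-1)/2}e^{ikz}\psi$. By \eqref{Conjugation} and the choice of $N$, we have in $\mathrm{L}^{2}(d\bx')$, uniformly for $1/16\leq z\leq15/16$,
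\begin{equation*}
  v=\mathcal{O}(1),\qquad(\Delta+k^{2}n)v=\mathcal{O}(1),\qquad\partial_zv=ikv+\mathcal{O}(k\tau^{2}).
\end{equation*}
Moreover $v$ has norm $1$ for $z\notin(1/8,1/2)$. Fix $\beta\in\mathcal{C}_c^{\infty}(1/16,15/16)$ equal to $1$ on $[1/8,7/8]$. The function $u_0:=e^{-\gamma z}\beta(z)v$ is smooth with compact support in $(0,1)^{d}$, so it satisfies the boundary conditions, and
\begin{equation*}
  (\Delta+k^{2}n+2i\gamma k)u_0=2ik\,e^{-\gamma z}\beta'v+o(k)\quad\text{in}\;\mathrm{L}^{2}(\Omega).
\end{equation*}
Define $f:=-2ik\,1_{z<1/2}\,e^{-\gamma z}\beta'v$. It is supported in $z\leq1/8$, so it does not depend on the circuit, and $\Vert f\Vert\leq2k\Vert\beta'\Vert$. Since $W$ and its derivatives in $(s,y)$ are $\mathcal{O}(\Lambda^{2})$, we have $\vert\partial^{\alpha}(n-1)\vert\leq C_\alpha\tau(k\tau)^{\vert\alpha\vert}$. Also $e^{-ikz}f$ varies on scales no smaller than $1/(k\tau)$. Hence \eqref{Admissible} holds for large $k$.

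By \eqref{Stability}, $\Vert u-u_0\Vert\leq\Vert\beta'\Vert e^{-7\gamma/8}/\gamma+o(1)$. For $5/8\leq z\leq3/4$ we have $u_0=\sum_c(TX)_cG_c$, and $\Vert G_c\Vert^{2}\geq e^{-3\gamma/2}/8$. Bessel's inequality gives
\begin{equation*}
  \big(\EE\vert\hat X-TX\vert^{2}\big)^{1/2}\leq\sqrt8\,\Vert\beta'\Vert\big(2\varepsilon e^{3\gamma/4}+e^{-\gamma/8}/\gamma\big)+o(1).
\end{equation*}
This is at most $1/2$ if $\gamma$ is large, $\varepsilon$ is then small, and $k$ is large.
\epf

\section{Partial information on a unitary matrix}

In this section $U$ is distributed according to the Haar measure of $\mU(m)$. The first lemma says that about $m$ units of information are needed for each direction in which $U$ can be predicted. Its proof uses the classical comparison with Gaussian matrices \cite{MarcusPisier}.

\begin{lem}\label{MeanBound}\quad\\
  For any random variable $Z$ we have $\EE\Vert\EE[U\vert Z]\Vert_{\fro}^{2}\leq2\,\cI(U;Z)/m$.
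\end{lem}
\pf

Let $G$ have independent standard complex Gaussian entries, and write $G=UP$ with $P=(G^{*}G)^{1/2}$. Then $U$ is Haar distributed and independent of $P$, and $\EE P=\lambda\Id$ by invariance. We have $\EE\,\tr P^{2}=m^{2}$ and $\EE\,\tr P^{4}=2m^{3}$. H\"older's inequality gives $m\lambda\geq m^{3}/\sqrt{2m^{3}}$, that is $\lambda^{2}\geq m/2$. Since $\EE[G\vert U]=\lambda U$, Jensen's inequality shows that for every matrix $A$
\begin{equation*}
  \EE\exp\Re e\,\tr(A^{*}U)\leq\EE\exp\Re e\,\tr(A^{*}G/\lambda)\leq\exp\big(\Vert A\Vert_{\fro}^{2}/(2m)\big).
\end{equation*}
So a law with mean $\bar U$ has relative entropy at least $\Re e\,\tr(A^{*}\bar U)-\Vert A\Vert_{\fro}^{2}/(2m)$ with respect to the Haar measure. Take $A=m\bar U$ and average over $Z$.
\epf

A conditional law may have a small mean and still be very informative, for instance if a column of $U$ is known up to its sign. We exclude this as follows. Given $\eta\in(0,1]$, set
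\begin{equation*}
  \nu:=\log(16m/\eta),\qquad K:=8\nu^{2},\qquad Q(A):=(1+\eta)\Id-AA^{*}.
\end{equation*}
A law on $\mU(m)$ with mean $\bar U$ is called regular if, under this law,
\begin{equation}\label{Regular}
  \EE\vert w^{*}(U-\bar U)v\vert^{2}\leq\frac Km\,\vert v\vert^{2}\,w^{*}Q(\bar U)w\qquad\forall v,w\in\CC^{m}.
\end{equation}
The Haar measure is regular. Regularity can be restored after each new observation, and this only costs a factor $2$ in Lemma \ref{MeanBound}.

\begin{lem}\label{Pinning}\quad\\
  For any random variables $Z_1,\dots,Z_R$ there are finite random words $Y_1,\dots,Y_R$ such that, with $\cE_j:=\sigma(Z_1,Y_1,\dots,Z_j,Y_j)$ and $\cE_0$ trivial,
  \begin{itemize}
  \item[i)] $Y_j$ is a function of $U$ and of the conditional law of $U$ given $\cE_{j-1}$ and $Z_j$,
  \item[ii)] the conditional law of $U$ given $\cE_j$ is regular,
  \item[iii)] $\EE\Vert\EE[U\vert\cE_R]\Vert_{\fro}^{2}\leq4\,\cI(U;Z_1,\dots,Z_R)/m$.
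  \end{itemize}
\end{lem}
\pf

Cover the unit disc by at most $16m/\eta=e^{\nu}$ disjoint squares of side $\sqrt{\eta/m}$. Once $Z_j$ has been observed, repeat the following step as long as the current conditional law of $U$ is not regular. Take the first pair $(v,w)$ that violates \eqref{Regular}, in a fixed dense sequence of pairs of unit vectors. Append to $Y_j$ the label of the square that contains $w^{*}Uv$, and condition on it. If this procedure stops, \textit{i)} and \textit{ii)} hold.

For a contraction $A$ define $\Psi(A):=-\log\det(Q(A)/(1+\eta))$. The function $x\mapsto-\log(1-x/(1+\eta))$ is convex on $[0,1]$, so
\begin{equation}\label{PsiBound}
  0\leq\Psi(A)\leq\log(1+1/\eta)\Vert A\Vert_{\fro}^{2}\leq\nu\Vert A\Vert_{\fro}^{2}\leq\nu m.
\end{equation}
Let $A+D$ be a random contraction with mean $A$. Then $\EE\,Q(A+D)=Q(A)-\EE DD^{*}$. By concavity of $\log\det$, and since $Q^{-1}\succeq ww^{*}/(w^{*}Qw)$, we have for unit vectors $v,w$
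\begin{equation}\label{PsiGain}
  \EE\Psi(A+D)-\Psi(A)\geq\tr\big(Q(A)^{-1}\EE DD^{*}\big)\geq\frac{\EE\vert w^{*}Dv\vert^{2}}{w^{*}Q(A)w}.
\end{equation}

Apply this to the martingale of the successive conditional means of $U$. Observing $Z_j$ does not decrease $\Psi$ on average. Before a letter is appended, the variance of $w^{*}Uv$ exceeds $(K/m)\,w^{*}Qw\geq\eta/m$. Afterwards it is at most $\eta/(2m)$. So the conditional mean of $w^{*}Uv$ picks up at least half of the initial variance, and by \eqref{PsiGain} each letter increases $\Psi$ by at least $K/(2m)$ on average. Since $\Psi$ is bounded, the total number $\ell$ of letters has finite expectation, and the procedure stops almost surely. Writing $F$ for the left hand side of \textit{iii)}, we obtain from \eqref{PsiBound} that $\EE\ell\leq2m\nu F/K$.

Given $Z:=(Z_1,\dots,Z_R)$, the letters already produced determine where each word ends. The concatenation of the $Y_j$ therefore ranges in a prefix-free set, and its conditional entropy is at most $\nu\,\EE\ell\leq mF/4$. Lemma \ref{MeanBound} and the chain rule give
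\begin{equation*}
  F\leq\frac2m\Big(\cI(U;Z)+\frac{mF}{4}\Big),
\end{equation*}
which is \textit{iii)}.
\epf

\section{Distributed products of unitary matrices}

Let $U_1,\dots,U_r$ be independent and Haar distributed in $\mU(m)$. Fix a unit vector $\xi_0$ and set $\xi_t:=U_t\xi_{t-1}$. These matrices are part of the inputs of several players, and the inputs of different players are independent. The players communicate during $R$ rounds through a board, as in Definition \ref{DefMethod} but without a random seed. We write $Z_j$ for the words of round $j$, and $Z:=(Z_1,\dots,Z_R)$, which takes countably many values.

The event that $(Z_1,\dots,Z_j)$ takes a given value is an intersection of events, each of which involves the input of a single player \cite{KushilevitzNisan}. This has two consequences. The inputs remain independent conditionally on $Z_1,\dots,Z_j$. Moreover the conditional law of the input of a player depends on $Z_j$ only through the word of that player.

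\begin{prop}\label{ManyPlayers}\quad\\
  Assume that there are $r$ players and that player $t$ holds $U_t$. With $K=8\log^{2}(16mr)$ we have
  \begin{equation*}
    \EE\big\vert\EE[\xi_r\vert Z]\big\vert^{2}\leq\frac Rr+\frac{8K}{rm^{2}}\sum_{t=1}^{r}\cI(U_t;Z).
  \end{equation*}
\end{prop}
\pf

Apply Lemma \ref{Pinning} with $\eta=1/r$ to each $U_t$ and to $Z_1,\dots,Z_R$. By \textit{i)} and the remarks above, player $t$ can compute its word $Y_j$ during round $j$. Let it write this word as well, the original words being unchanged, and let $\cF_j$ be generated by the enlarged board after round $j$. The inputs are independent given $\cF_j$. The additional words of the other players do not affect the conditional law of $U_t$, which is therefore regular. Set
\begin{equation*}
  \bar U_t(j):=\EE[U_t\vert\cF_j],\qquad
  \bar\xi_t(j):=\EE[\xi_t\vert\cF_j]=\bar U_t(j)\cdots\bar U_1(j)\xi_0,\qquad
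  p_t(j):=\EE\vert\bar\xi_t(j)\vert^{2}.
\end{equation*}
We have $\bar U_t(0)=0$, hence $p_t(0)=0$ for $t\geq1$. Also $p_t(j)$ is non-increasing in $t$. By Jensen's inequality it is enough to bound $p_r(R)$.

\medskip\noindent\textit{Step 1: covariances.}
Fix $j$ and let $\Sigma_t$ be the covariance matrix of $\xi_t$ given $\cF_j$. Since $U_t$ and $\xi_{t-1}$ are conditionally independent and $\vert\xi_{t-1}\vert=1$, regularity gives
\begin{equation*}
  \Sigma_t=\bar U_t\Sigma_{t-1}\bar U_t^{*}+\EE\big[(U_t-\bar U_t)\xi_{t-1}\xi_{t-1}^{*}(U_t-\bar U_t)^{*}\big\vert\cF_j\big]
  \preceq\bar U_t\Sigma_{t-1}\bar U_t^{*}+\frac Km\big((1+\eta)\Id-\bar U_t\bar U_t^{*}\big).
\end{equation*}
As $\Sigma_0=0$ and $\bar U_t\bar U_t^{*}\preceq\Id$, an induction on $t$ yields
\begin{equation}\label{CovBound}
  \Sigma_t\preceq\frac Km(1+t\eta)\Id\preceq\frac{2K}{m}\Id.
\end{equation}

\medskip\noindent\textit{Step 2: crossing one matrix.}
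Fix $t\geq2$ and abbreviate $A_j:=\bar U_t(j)$, $v_j:=\bar\xi_{t-1}(j)$ and $e_j:=\xi_{t-1}-v_j$. Given $\cF_{j-1}$, the matrix $A_j$ is a function of the input of player $t$, whereas $v_j$ and $\xi_{t-1}$ are functions of the inputs of the players $1,\dots,t-1$. So $A_j$ is conditionally independent of $(v_j,\xi_{t-1})$. Since $v_j-v_{j-1}$ has conditional mean zero,
\begin{equation}\label{OneRound}
  \begin{aligned}
    &p_t(j)=\EE\vert A_jv_{j-1}\vert^{2}+\ell_t(j)\leq p_{t-1}(j-1)+\ell_t(j)\\
    &\text{where}\quad\ell_t(j):=\EE\vert A_j(v_j-v_{j-1})\vert^{2}.
  \end{aligned}
\end{equation}
The term $\ell_t(j)$ measures the energy that crosses $U_t$ without waiting for a round. We bound its sum over all rounds by computing $\EE\vert A_je_{j-1}\vert^{2}$ in two ways. First, $e_{j-1}=e_j+(v_j-v_{j-1})$ and $\EE[e_j\vert\cF_j]=0$. Second, given $\cF_{j-1}$, the increment $A_j-A_{j-1}$ has mean zero and is independent of $e_{j-1}$. Hence
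\begin{equation*}
  \EE\vert A_je_j\vert^{2}+\ell_t(j)=\EE\vert A_{j-1}e_{j-1}\vert^{2}+\EE\vert(A_j-A_{j-1})e_{j-1}\vert^{2}.
\end{equation*}
By \eqref{CovBound} the last term is at most $(2K/m)\,\EE\Vert A_j-A_{j-1}\Vert_{\fro}^{2}$. Sum over $j$, using $A_0=0$, the orthogonality of martingale increments, and \textit{iii)} of Lemma \ref{Pinning}. This gives
\begin{equation}\label{TotalLoss}
  \sum_{j=1}^{R}\ell_t(j)\leq\frac{2K}{m}\,\EE\Vert A_R\Vert_{\fro}^{2}\leq\frac{8K}{m^{2}}\,\cI(U_t;Z).
\end{equation}

\medskip\noindent\textit{Step 3: summation.}
Set $P_t:=p_t(1)+\dots+p_t(R)$. For $t\geq2$, summing \eqref{OneRound} over $j$ and using \eqref{TotalLoss} gives
\begin{equation*}
  P_t\leq P_{t-1}-p_{t-1}(R)+8K\,\cI(U_t;Z)/m^{2}.
\end{equation*}
Now sum over $t=2,\dots,r$. Since $P_1\leq R$, $P_r\geq p_r(R)$ and $p_{t-1}(R)\geq p_r(R)$, we obtain $r\,p_r(R)\leq R+8K\sum_t\cI(U_t;Z)/m^{2}$.
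\epf

With only two players, the board may correlate the matrices held by the same player, and the previous argument no longer applies. We then reveal one matrix per round, following the pattern of \cite{NisanWigderson}.

\begin{prop}\label{TwoPlayers}\quad\\
  Assume that $r=R+1$, and that one player holds the $U_t$ with $t$ odd and the other those with $t$ even. Let $\cE$ be generated by $Z$ and by the input of the player who does not hold $U_r$. With $K=8\log^{2}(16m)$ we have
  \begin{equation*}
    \EE\big\vert\EE[\xi_r\vert\cE]\big\vert^{2}\leq\frac{2K}{m}+\frac{8K}{m^{2}}\,\cI(U_1,\dots,U_r;Z).
  \end{equation*}
\end{prop}
\pf

For $0\leq j\leq R$ let $\cG_j:=\sigma(Z_1,\dots,Z_j,U_1,\dots,U_j)$. The two inputs are independent given $\cG_j$, and $\xi_j$ is $\cG_j$-measurable. Set $\kappa:=2K/m$ and
\begin{equation*}
  \rho_j:=\EE[\xi_{j+1}\xi_{j+1}^{*}\vert\cG_j],\qquad\Phi_j:=\EE\,\tr_+(\rho_j-\kappa\Id).
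\end{equation*}
We have $\rho_0=\Id/m$, so $\Phi_0=0$.

Let $j<R$. Apply Lemma \ref{Pinning} with $\eta=1$ to $U_{j+2}$ and to the single observation $\cG_{j+1}$. Let $\bar U$ be the mean of $U_{j+2}$ given $\cG_{j+1}$ and the additional word, and set $S:=\EE[\bar U^{*}\bar U\vert\cG_{j+1}]$. Then $0\preceq S\preceq\Id$ and
\begin{equation*}
  \EE\,\tr S\leq\frac4m\,\cI(U_{j+2};\cG_{j+1})\leq\frac4m\,\cI(U_{j+2};Z\,\vert\,U_1,\dots,U_{j+1}).
\end{equation*}
Regularity gives $\rho_{j+1}\preceq\EE[\bar U\xi_{j+1}\xi_{j+1}^{*}\bar U^{*}\vert\cG_{j+1}]+\kappa\Id$, and therefore $\tr_+(\rho_{j+1}-\kappa\Id)\leq\xi_{j+1}^{*}S\xi_{j+1}$.

The matrix $S$ only depends on the law of $U_{j+2}$ given $\cG_{j+1}$. This law is determined by $\cG_j$ and by the word written in round $j+1$ by the holder of $U_{j+2}$. On the other hand $\xi_{j+1}$ is determined by $\cG_j$ and by the input of the other player. So $S$ and $\xi_{j+1}$ are independent given $\cG_j$, and by \eqref{TracePlus}
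\begin{equation*}
  \Phi_{j+1}\leq\EE\,\tr(S\rho_j)\leq\Phi_j+\kappa\,\EE\,\tr S.
\end{equation*}
Summing over $j$ and using the chain rule, $\Phi_R\leq8K\,\cI(U_1,\dots,U_r;Z)/m^{2}$.

Finally $\xi_r=U_r\xi_R$ is independent, given $\cG_R$, of the input of the player who does not hold $U_r$. Its mean given $\cE$ and $\cG_R$ is thus $v:=\EE[\xi_r\vert\cG_R]$. Since $vv^{*}\preceq\rho_R$, we have $\vert v\vert^{2}\leq\kappa+\tr_+(\rho_R-\kappa\Id)$. Jensen's inequality concludes the proof.
\epf

\section{Lower bounds}

In this section $\gamma\geq\gamma_0$ and $\varepsilon$ are those of Proposition \ref{Readout}. In particular they do not depend on $k$, $H$, $q$ or $\delta$. The integer $q$ and the exponent $\delta\in(0,1/2)$ are arbitrary, and $k$ is large enough in terms of $\Omega$, $\gamma$, $q$ and $\delta$. We take $\theta:=\delta/(3d+15)$ in Section \ref{SecCircuits}.

\begin{thm}\label{MainThm}\quad\\
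  Let $k^{-1+\delta}\leq H\leq1/16$. If a parallel method with accuracy $\varepsilon$ and granularity $H$ uses $R$ rounds and $B$ bits, then
  \begin{equation*}
    R>\frac{1}{32H}\qquad\text{or}\qquad B\geq k^{d-\delta}.
  \end{equation*}
\end{thm}
\pf

Set $r:=\lfloor1/(8H)\rfloor\geq1/(16H)$ and $m:=\lfloor kH/(6\Lambda^{7})\rfloor$. For large $k$ we have $2\leq m\leq M$. Form
\begin{equation*}
  L:=\lfloor M/m\rfloor M^{d-2}\geq M^{d-1}/(2m)
\end{equation*}
disjoint bundles, each made of $m$ guides that are consecutive in the direction $y_1$. For $t=1,\dots,r$ consider the slab $0\leq z-1/8-3H(t-1)\leq H$. These slabs lie in $1/8\leq z\leq1/2$, and each has room for $6m$ slices. In slab $t$, place on bundle $l$ a block that realizes $U_t^{l}$, where all these matrices are independent and Haar distributed in $\mU(m)$. Let $X$ equal $L^{-1/2}\xi_0$ on each bundle and $0$ on the remaining guides. Then $TX$ equals $L^{-1/2}\xi_r^{l}$ on bundle $l$, where $\xi_r^{l}:=U_r^{l}\cdots U_1^{l}\xi_0$.

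Run the method on this random circuit, with the source of Proposition \ref{Readout}. We have $\EE\vert\hat X-TX\vert^{2}\leq1/4$ on average over the circuit and the seed. We fix a seed for which this still holds on average over the circuit.

The slabs are at distance $2H$ from each other, so each view meets at most one of them. Group the processors that see slab $t$ into player $t$, whose input is $(U_t^{l})_{l\leq L}$. The other processors know nothing about the matrices, and their words can be attributed to player $1$. This is the case for all processors that produce $\tilde u$ in $5/8\leq z\leq3/4$, because $H<1/8$. Hence $\hat X$ is a function of the board $Z$. Since $\vert TX\vert=1$ and the conditional mean is the best mean square estimate,
\begin{equation*}
  \frac34\leq\EE\big\vert\EE[TX\vert Z]\big\vert^{2}=\frac1L\sum_{l=1}^{L}\EE\big\vert\EE[\xi_r^{l}\vert Z]\big\vert^{2}\leq\frac Rr+\frac{8KB}{Lrm^{2}}.
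\end{equation*}
For the last inequality we applied Proposition \ref{ManyPlayers} to each bundle, and then \eqref{Superadditivity} to the family of all the $U_t^{l}$. Here $K=\mathcal{O}(\log^{2}k)$. If $R\leq1/(32H)\leq r/2$, we deduce from \eqref{NumberGuides} that
\begin{equation*}
  B\geq\frac{Lrm^{2}}{32K}\geq\frac{M^{d-1}rm}{64K}\geq\frac{c\,k^{d}}{\Lambda^{3d+4}\log^{2}k}\geq k^{d-\delta}.
\end{equation*}
\epf

Theorem \ref{MainThm} gives little when the number of subdomains is bounded. The next result covers the simplest such partition. It also applies to any refinement of it, since processors can be merged.

\begin{thm}\label{TwoThm}\quad\\
  Consider two processors whose views meet the cube $(0,1)^{d}$ in $\{x_2\leq1/2\}$ and $\{x_2\geq1/2\}$ respectively. If they reach accuracy $\varepsilon$ with $R\leq k^{1/2}$ rounds and $B$ bits, then
  \begin{equation*}
    R^{2}B\geq k^{d-\delta}.
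  \end{equation*}
\end{thm}
\pf

Set $r:=R+1$ and $m:=\lfloor k/(48r\Lambda^{7})\rfloor$. Then $m$ is at least a positive power of $k$, and $2m\leq M$. The interface is the hyperplane $y_1=0$, which is a union of faces of the lattice. In each of the $L:=M^{d-2}$ rows of guides in the direction $y_1$, select the $m$ guides closest to the interface on each side. Let $X$ equal $L^{-1/2}\xi_0$ on the selected guides of the first side in each row, and $0$ elsewhere.

In row $l$, and for $t=1,\dots,r$ in turn, place two blocks. The first realizes an independent Haar matrix $U_t^{l}$ on the $m$ guides of the first side if $t$ is odd, and of the second side if $t$ is even. The second block acts on all $2m$ guides and realizes the fixed permutation that exchanges the two sides. This requires $18mr$ slices, which fit in $1/8\leq z\leq1/2$.

The first processor sees only the matrices with $t$ odd, and the second only those with $t$ even. The vector $TX$ equals $L^{-1/2}\xi_r^{l}$ in row $l$, and is located on the side of the processor that does not hold the $U_r^{l}$. That processor computes the corresponding components of $\hat X$. Fix the seed as before. Proposition \ref{TwoPlayers} and \eqref{Superadditivity} give
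\begin{equation*}
  \frac34\leq\frac{2K}{m}+\frac{8KB}{Lm^{2}}.
\end{equation*}
For large $k$ we conclude that $B\geq Lm^{2}/(16K)\geq c\,k^{d}/(R^{2}\Lambda^{3d+8}\log^{2}k)\geq k^{d-\delta}/R^{2}$.
\epf

We now turn these trade-offs into iteration counts for methods that, like those of Example \ref{ExOSM}, exchange an amount of data proportional to the size of the skeleton. The following is immediate.

\begin{cor}\label{IterCor}\quad\\
  In the setting of Theorem \ref{MainThm}, a method that uses at most $k^{d-1+\delta}/H$ bits per round needs $R\geq\min\big(1/(32H),\,k^{1-2\delta}H\big)$. In the setting of Theorem \ref{TwoThm}, a method that uses at most $k^{d-1+\delta}$ bits per round needs $R\geq k^{(1-2\delta)/3}$.
\end{cor}

When the subdomains have the size of a wavelength, the exchanges between neighbours already amount to $k^{d}$ numbers. To isolate the role of the coarse problem, we let these exchanges be free. Consider at most $k^{2d}$ subdomains of diameter at most $H_0$, each of which knows the medium in itself only. A two-level method consists of $R$ steps, after which each subdomain produces its part of $\tilde u$. In each step, every subdomain first sends unlimited data to the subdomains within distance $H_0$. Then a number of reductions are performed. In a reduction, each subdomain contributes an integer of at most $k^{\delta}$ bits, possibly zero, and the sum is made known to everybody.

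In fixed point arithmetic, each entry of a coarse matrix, each component of a coarse residual and each inner product is obtained by one complex reduction, that is, two of the above. The solution of the coarse problem is free.

\begin{cor}\label{CoarseCor}\quad\\
  Let $H_0\geq1/k$. A two-level method with accuracy $\varepsilon$ and with $R\leq(384H_0)^{-1/2}$ steps performs in the worst case at least $k^{d-3\delta}/R$ reductions.
\end{cor}
\pf

By induction, everything a subdomain knows at step $j$ is determined by the results of the previous reductions and by the medium within distance $2jH_0$ of it. Set $H:=1/(32R)$, which lies in $[k^{-1+\delta},1/16]$. Choose a point in each subdomain, and sort the subdomains into $\mathcal{O}(R)$ layers of thickness $H/2$ according to the coordinate $z$ of that point. Assign one processor to each layer, with a view of thickness $H/2+2(2R+1)H_0\leq H$. It can simulate all the subdomains of its layer, provided that every processor writes its partial sum for each reduction. With $N_{\mathrm{red}}$ reductions, this is a parallel method of granularity $H$, with $1/(32H)$ rounds and $\mathcal{O}(RN_{\mathrm{red}}k^{\delta})$ bits. Theorem \ref{MainThm} gives the result.
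\epf

Suppose that $H_0\leq k^{-c}$ for some $c>0$, and that a two-level Schwarz method converges in $k^{o(1)}$ steps, setup included. By Corollary \ref{CoarseCor} its coarse matrix has at least $k^{d-o(1)}$ non-zero entries. If it has $k^{o(1)}$ entries per row, the coarse space has dimension at least $k^{d-o(1)}$. This holds for polynomial, spectral, multiscale or any other locally computed basis functions. For the class \eqref{Admissible}, the exponent $d$ in the coarse dimension of the methods in \cite{Ma,GrahamSpence,GST} therefore cannot be lowered by another sparse coarse space.

\section{Sharpness}

We finally check that neither threshold in \eqref{Dichotomy} can be improved by a power of $k$. To avoid questions of boundary regularity we work on the torus. The ingredients are classical: a complex shift, as in \cite{GSZ}, and the exponential decay estimate of \cite{CombesThomas}.

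\begin{prop}\label{UpperBounds}\quad\\
  Let $\Omega$ be the torus, $\gamma,\varepsilon>0$ and $\delta\in(0,1/2)$. If $q$ and then $k$ are large enough, accuracy $\varepsilon$ is reached
  \begin{itemize}
  \item[i)] with one round and $k^{d+\delta}$ bits, for any family of views covering $\Omega$,
  \item[ii)] for each $H\in[k^{-1+\delta},1/16]$, by a method of granularity $H$ with at most $k^{\delta}/H$ rounds, in which each of $\mathcal{O}(1/H)$ processors writes at most $k^{d-1+\delta}$ bits per round.
  \end{itemize}
\end{prop}
\pf

Set $\delta':=\delta/(2d)$. For \textit{i)}, write the values of $n$ on a grid of step about $k^{-1-\delta'}$, with $\mathcal{O}(\log k)$ bits each. Piecewise polynomial interpolation recovers $n$ uniformly up to $\mathcal{O}(k^{-q\delta'})$. By \eqref{Stability}, solving with this index produces an error $\mathcal{O}(k^{-q\delta'}\Vert f\Vert)$, which is small enough if $q\delta'>1$.

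For \textit{ii)}, the equation and \eqref{Admissible} give $\Vert\partial^{\alpha}u\Vert\leq Ck^{\vert\alpha\vert-1}\Vert f\Vert$ for $\vert\alpha\vert\leq q$. So, by \eqref{Stability} again, the Galerkin projection on the Fourier modes in $\bx'$ of frequency at most $k^{1+\delta'}$ also produces an error $\mathcal{O}(k^{-q\delta'}\Vert f\Vert)$. It leaves a system $(\mathrm{A}-2i\gamma k)u=f$ on the circle, where $\mathrm{A}=-\partial_z^{2}+V(z)$. The Hermitian matrix $V(z)\succeq-2k^{2}\Id$ has size $\mathcal{O}(k^{(d-1)(1+\delta')})$ and is determined by $n(z,\cdot)$. With $\sigma:=k^{\delta'}/H\leq k$, the iteration
\begin{equation*}
  u^{j+1}=(\mathrm{A}-i\sigma k)^{-1}g^{j},\qquad g^{j}:=f-i(\sigma-2\gamma)k\,u^{j},
\end{equation*}
contracts by the factor $1-2\gamma/\sigma$. So $\mathcal{O}(\sigma\log k)$ steps suffice.

Suppose that $(\mathrm{A}-i\sigma k)v=g$ on the circle, or on an interval with homogeneous Dirichlet conditions. Test with $e^{2\phi}\overline{v}$, where $\vert\phi'\vert\leq c\sigma$, and set $\tilde v:=e^{\phi}v$, $\tilde g:=e^{\phi}g$. The real and imaginary parts give
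\begin{equation*}
  \Vert\tilde v'\Vert^{2}\leq Ck^{2}\Vert\tilde v\Vert^{2}+\Vert\tilde g\Vert\Vert\tilde v\Vert,\qquad
  \sigma k\Vert\tilde v\Vert\leq2c\sigma\Vert\tilde v'\Vert+\Vert\tilde g\Vert.
\end{equation*}
For small $c$ this yields $k\Vert\tilde v\Vert+\Vert\tilde v'\Vert\leq C\Vert\tilde g\Vert/\sigma$. Hence $v$ decays by a factor $\exp(-c'k^{\delta'})$ over a distance $H/6$ from the support of $g$.

Split the circle into intervals $I_p$ of length between $H/6$ and $H/3$. Processor $p$ sees $I_{p-1}\cup I_p\cup I_{p+1}$ and stores $u^{j}$ on $I_p$. It solves the shifted Dirichlet problem on its view with source $1_{I_p}g^{j}$, and writes the values of the solution $v_p$ at the two ends of $I_p$, with $\mathcal{O}(\log k)$ bits per component. On $I_{p\pm1}$ the function $v_p$ solves a homogeneous equation, so the neighbours recover it from these values. By the decay estimate, $v_{p-1}+v_p+v_{p+1}$ equals $u^{j+1}$ on $I_p$ up to an exponentially small error. Rounding errors can be made smaller than any fixed power of $1/k$, and the contraction does not amplify the errors of the previous steps.
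\epf

Item \textit{i)} shows that the exponent $d$ in \eqref{Dichotomy} is optimal. Item \textit{ii)} uses $\mathcal{O}(k^{d-1+2\delta}/H^{2})$ bits in total, which is far below $k^{d}$ when $H$ is well above $k^{-1/2}$. So the threshold $1/H$ is optimal too. Under the bandwidth of Corollary \ref{IterCor}, the data of \textit{i)} can be spread over about $kH$ rounds. The best possible number of rounds at granularity $H$ is thus $\min(1/H,kH)$, up to factors $k^{\mathcal{O}(\delta)}$.

For two subdomains of the torus, the processors may first exchange the medium within distance $k^{-1/2}$ of the interfaces as in \textit{i)}, and then run \textit{ii)} in the direction $x_2$ with $H=k^{-1/2}$. This takes $k^{1/2+\mathcal{O}(\delta)}$ rounds of $k^{d-1+\mathcal{O}(\delta)}$ bits. We have not been able to close the gap with the lower bound $k^{1/3-\mathcal{O}(\delta)}$. We end with the method that motivated this work.

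\begin{example}\quad\\
  Consider the non-local optimized Schwarz method of Example \ref{ExOSM}, with any of the boundary conditions of Section \ref{SecMethods}. On a partition into cubes of side $H=k^{-1/2}$, Corollary \ref{IterCor} shows that it needs at least $k^{1/2-o(1)}$ iterations for some admissible medium. With two subdomains separated by the plane $x_2=1/2$, it needs at least $k^{1/3-o(1)}$ iterations. Both statements remain true for any other impedance, exchange operator, Krylov method or preconditioner, as long as the data exchanged, setup included, stay within a factor $k^{o(1)}$ of one set of skeleton traces per iteration. The dependence on $k$ of the convergence estimates that follow from \cite{Claeys23} may be reduced, but no choice of these ingredients removes it.
\end{example}

\begin{thebibliography}{99}

\bibitem{ArjevaniShamir}
Y.~Arjevani and O.~Shamir.
\newblock Communication complexity of distributed convex learning and optimization.
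\newblock In {\em Advances in Neural Information Processing Systems 28}, 2015.

\bibitem{Ballard}
G.~Ballard, E.~Carson, J.~Demmel, M.~Hoemmen, N.~Knight, and O.~Schwartz.
\newblock Communication lower bounds and optimal algorithms for numerical linear algebra.
\newblock {\em Acta Numer.}, 23:1--155, 2014.

\bibitem{Bootland}
N.~Bootland, V.~Dolean, P.~Jolivet, and P.-H. Tournier.
\newblock A comparison of coarse spaces for {H}elmholtz problems in the high frequency regime.
\newblock {\em Comput. Math. Appl.}, 98:239--253, 2021.

\bibitem{Claeys21}
X.~Claeys.
\newblock Non-local variant of the optimised {S}chwarz method for arbitrary non-overlapping subdomain partitions.
\newblock {\em ESAIM: M2AN}, 55(2):429--448, 2021.

\bibitem{Claeys23}
X.~Claeys.
\newblock Non-local optimized {S}chwarz method with physical boundaries.
\newblock arXiv preprint, January 2023.

\bibitem{CombesThomas}
J.-M. Combes and L.~Thomas.
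\newblock Asymptotic behaviour of eigenfunctions for multiparticle {S}chr\"odinger operators.
\newblock {\em Comm. Math. Phys.}, 34:251--270, 1973.

\bibitem{CoverThomas}
T.M. Cover and J.A. Thomas.
\newblock {\em Elements of information theory}.
\newblock Wiley, 2nd edition, 2006.

\bibitem{DEM}
M.~Derezi\'nski, E.N. Epperly, and R.A. Meyer.
\newblock The matrix-vector complexity of $Ax=b$.
\newblock arXiv:2602.04842, 2026.

\bibitem{Despres}
B.~Despr\'es.
\newblock {\em M\'ethodes de d\'ecomposition de domaine pour les probl\`emes de propagation d'ondes en r\'egime harmonique}.
\newblock PhD thesis, Universit\'e Paris IX, 1991.

\bibitem{Eldan}
R.~Eldan.
\newblock Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation.
\newblock {\em Probab. Theory Related Fields}, 176:737--755, 2020.

\bibitem{EngquistYing}
B.~Engquist and L.~Ying.
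\newblock Sweeping preconditioner for the {H}elmholtz equation: moving perfectly matched layers.
\newblock {\em Multiscale Model. Simul.}, 9(2):686--710, 2011.

\bibitem{EngquistZhao}
B.~Engquist and H.~Zhao.
\newblock Approximate separability of the {G}reen's function of the {H}elmholtz equation in the high frequency limit.
\newblock {\em Comm. Pure Appl. Math.}, 71(11):2220--2274, 2018.

\bibitem{GGGLS}
J.~Galkowski, S.~Gong, I.G. Graham, D.~Lafontaine, and E.A. Spence.
\newblock Convergence of overlapping domain decomposition methods with {PML} transmission conditions applied to nontrapping {H}elmholtz problems.
\newblock arXiv:2404.02156, 2024.

\bibitem{GST}
J.~Galkowski, E.A. Spence, and P.-H. Tournier.
\newblock Two-level hybrid {S}chwarz preconditioners with preasymptotic piecewise-polynomial coarse spaces for the high-frequency {H}elmholtz equation.
\newblock arXiv:2610.11774, 2026.

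\bibitem{GanderZhang}
M.J. Gander and H.~Zhang.
\newblock A class of iterative solvers for the {H}elmholtz equation: factorizations, sweeping preconditioners, source transfer, single layer potentials, polarized traces, and optimized {S}chwarz methods.
\newblock {\em SIAM Rev.}, 61(1):3--76, 2019.

\bibitem{GSTW}
U.~Girish, M.~Sinha, A.~Tal, and K.~Wu.
\newblock Fourier growth of communication protocols for {XOR} functions.
\newblock In {\em Proc. 64th IEEE Symposium on Foundations of Computer Science}, 2023.

\bibitem{GrahamSpence}
I.G. Graham and E.A. Spence.
\newblock Theory of two-level {S}chwarz preconditioners with piecewise-polynomial coarse spaces for the high-frequency {H}elmholtz equation.
\newblock arXiv:2501.15976, 2025.

\bibitem{GSZ}
I.G. Graham, E.A. Spence, and J.~Zou.
\newblock Domain decomposition with local impedance conditions for the {H}elmholtz equation with absorption.
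\newblock {\em SIAM J. Numer. Anal.}, 58(5):2515--2543, 2020.

\bibitem{KushilevitzNisan}
E.~Kushilevitz and N.~Nisan.
\newblock {\em Communication complexity}.
\newblock Cambridge University Press, 1997.

\bibitem{LuoTsitsiklis}
Z.-Q. Luo and J.N. Tsitsiklis.
\newblock On the communication complexity of distributed algebraic computation.
\newblock {\em J. ACM}, 40(5):1019--1047, 1993.

\bibitem{Ma}
C.~Ma, C.~Alber, R.~Scheichl, and Y.~Zhang.
\newblock Two-level restricted additive {S}chwarz preconditioner based on multiscale spectral generalized {FEM} for heterogeneous {H}elmholtz problems.
\newblock arXiv:2409.06533, 2024.

\bibitem{MarcusPisier}
M.B. Marcus and G.~Pisier.
\newblock {\em Random {F}ourier series with applications to harmonic analysis}.
\newblock Princeton University Press, 1981.

\bibitem{Nenciu}
G.~Nenciu.
\newblock Linear adiabatic theory. {E}xponential estimates.
\newblock {\em Comm. Math. Phys.}, 152:479--496, 1993.

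\bibitem{NisanWigderson}
N.~Nisan and A.~Wigderson.
\newblock Rounds in communication complexity revisited.
\newblock {\em SIAM J. Comput.}, 22(1):211--219, 1993.

\bibitem{RaghavendraTan}
P.~Raghavendra and N.~Tan.
\newblock Approximating {CSP}s with global cardinality constraints using {SDP} hierarchies.
\newblock In {\em Proc. 23rd ACM-SIAM Symposium on Discrete Algorithms}, 2012.

\bibitem{Reck}
M.~Reck, A.~Zeilinger, H.J. Bernstein, and P.~Bertani.
\newblock Experimental realization of any discrete unitary operator.
\newblock {\em Phys. Rev. Lett.}, 73(1):58--61, 1994.

\bibitem{ToselliWidlund}
A.~Toselli and O.~Widlund.
\newblock {\em Domain decomposition methods: algorithms and theory}.
\newblock Springer, 2005.

\bibitem{Xie}
Y.~Xie, Y.~Yu, S.~Gong, I.G. Graham, and C.-S. Zhang.
\newblock Massively parallel {S}chwarz methods for the high-frequency {H}elmholtz equation with $\mathcal{O}(k)$ convergence.
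\newblock arXiv:2611.01075, 2026.

\end{thebibliography}

\end{document}
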